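\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\arctanh}{\operatorname{arctanh}}
\title{Critical and near-critical Ising influence bounds\\from the FKG inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
For a ferromagnetic Ising model with $n$ vertices, maximum degree
$\Delta\ge3$ and couplings at most $\beta$, Pei showed that the rows of
the influence matrix sum to $O(\sqrt n+n\varepsilon)$, where
$\varepsilon=((\Delta-1)\tanh\beta-1)_+$.
That proof works at zero field and reaches general fields through a
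correlation inequality of Ding, Song and Sun.
We give a short proof that works in the given field and quotes only the
FKG inequality.
A single computation covers the critical and supercritical cases and
gives the bound $15\sqrt n+90n\varepsilon$, for all degrees, fields and
pinnings.
\end{abstract}

\section{Introduction and statements}

Strictly inside the tree uniqueness region, the total influence of an
Ising spin is bounded independently of the number $n$ of vertices.
At the threshold it can grow with $n$, and Chen, Chen, Yin and
Zhang~\cite{CCYZ} conjectured that the largest influence eigenvalue is
$O(\sqrt n)$.
Bencs and coauthors~\cite{NBW} came within a logarithm on regular graphs
of fixed degree by studying self-intersections of non-backtracking
walks; see also Dozier~\cite{Doz} for the birthday paradox for these
walks.
Pei~\cite{Pei} proved the conjecture for ferromagnets, in the stronger
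form of a row-sum bound that extends above the threshold.
Pei's argument takes place at zero field, where the Griffiths
inequalities apply. It passes to other fields by the comparison theorem
of Ding, Song and Sun~\cite{DSS}, which is a substantial result in its
own right.
We show that neither the reduction to zero field nor these inequalities
are needed.

Fix an integer $\Delta\ge3$ and a finite simple graph $G=(V,E)$ with
$n\ge1$ vertices, all of degree at most $\Delta$.
Couplings $J_e\ge0$ and a field $a\in\R^V$ define the measure
\[
 \mu_a(\sigma)\propto
 \exp\left\{\sum_{uv\in E}J_{uv}\sigma_u\sigma_v
                     +\sum_{v\in V}a_v\sigma_v\right\},
 \qquad \sigma\in\{-1,1\}^V,
\]
with expectation $\E_a$. The influence of $v$ on $u$ is
\begin{equation}\label{eq:influence}
 \Psi_a(v,u)=\mu_a(\sigma_u=1\mid\sigma_v=1)
                   -\mu_a(\sigma_u=1\mid\sigma_v=-1)
            =\frac{\Cov_a(\sigma_v,\sigma_u)}{\Var_a\sigma_v}.
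\end{equation}
The one result we quote is the FKG inequality~\cite{FKG}: for every
field $a\in\R^V$,
\begin{equation}\label{eq:FKG}
 \Cov_a(F,H)\ge0
 \quad\text{if $F,H\colon\{-1,1\}^V\to\R$ are nondecreasing in each spin.}
\end{equation}
It shows that the entries of $\Psi_a$ lie in $[0,1]$.
Hence $\|\Psi_a\|_\infty$ is the largest row sum, and it is at most $n$.
A pinning conditions on the spins of some set of vertices; we write
$\Psi$ for the influence matrix of the remaining spins.

\begin{theorem}\label{thm:critical}
Let $0\le J_e\le\arctanh(1/(\Delta-1))$ for all edges.
In any field, and under any pinning with $k\ge1$ free vertices,
\[
 \|\Psi\|_\infty\le15\sqrt k .
\]
\end{theorem}

This is the case $\varepsilon=0$ of the next statement, which is the one
we prove.

\begin{theorem}\label{thm:crossover}
Let $0\le J_e\le\beta<\infty$ for all edges, and let
$\varepsilon=((\Delta-1)\tanh\beta-1)_+$.
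In any field, and under any pinning with $k\ge1$ free vertices,
\[
 \|\Psi\|_\infty\le\min\{k,\ 15\sqrt k+90k\varepsilon\}.
\]
If $\varepsilon\le A/\sqrt n$, this is at most $(15+90A)\sqrt k$.
\end{theorem}

These contain Theorems~1.1 and~1.2 of~\cite{Pei}, where the bounds are
$4\sqrt{6e}\sqrt k$ and $\min\{k,512e(\sqrt k+k\varepsilon)\}$; note that
$4\sqrt{6e}>16$.

We keep Pei's plan, which is to bound the response of each spin to a
small uniform field $h$ and then extract a row sum from a hyperbolic
sine of the total magnetization.
The new ingredient is a form of the second step that is valid in every
field. Row $v$ of the influence matrix does not depend on $a_v$, so we
may give $\sigma_v$ mean zero. Since $\sinh z-z$ is increasing, the FKG
inequality then does the work of both the Griffiths series expansion and
the comparison theorem.
For the first step we replace the cavity inequality of Carlson, Davies,
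Kolla and Perkins~\cite{CDKP}, used in~\cite{Pei}, by Weitz's exact
recursion~\cite{Weitz}, which allows fields of both signs.
We use it with the observation that an edge transmits most at zero
field, an idea found for trees in Berger, Kenyon, Mossel and
Peres~\cite[Lemma~4.1]{BKMP} and combined with Weitz's construction by
Mossel and Sly~\cite{MS}. Both facts are proved below.
Response to finite field perturbations also underlies the recent
eigenvalue bounds of Ju, Liu and Yin~\cite{JLY} for the near-critical
hard-core model.

\section{A response estimate in arbitrary fields}

Let $\beta$ and $\varepsilon$ be as in Theorem~\ref{thm:crossover}, and
let $d=\Delta-1\ge2$. Put $m_v(a)=\E_a\sigma_v$ and
\[
 L_v(a)=\arctanh m_v(a)
       =\frac12\log\frac{\mu_a(\sigma_v=1)}{\mu_a(\sigma_v=-1)} .
\]
A superscript indicates a subgraph, to which couplings and fields are
restricted. For $h\in\R$, the field $a+h$ has $h$ added at every vertex.

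\begin{lemma}[Weitz]\label{lem:recursion}
Let $v$ have neighbors $u_1,\dots,u_r$. Put $t_i=\tanh J_{vu_i}$ and
$f_i(s)=\arctanh(t_i\tanh s)$.
There are fields $b_1,\dots,b_r$ on $G-v$, not depending on $a$, such that
\begin{equation}\label{eq:recursion}
 L_v(a)=a_v+\sum_{i=1}^r f_i\bigl(L^{G-v}_{u_i}(a+b_i)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
For $0\le i\le r$, let $Z_i$ be the partition function of $G-v$ in the
field obtained from $a$ by adding $J_{vu_j}$ at $u_j$ for $j\le i$ and
$-J_{vu_j}$ at $u_j$ for $j>i$. Then $e^{2L_v(a)}=e^{2a_v}Z_r/Z_0$.
The additions for $Z_i$ and $Z_{i-1}$ agree except at $u_i$. Let $b_i$ be
their common value off $u_i$, and zero at $u_i$.
Since $e^{\pm J\sigma}=(1\pm\sigma\tanh J)\cosh J$ for $\sigma\in\{-1,1\}$,
\[
 \frac{Z_i}{Z_{i-1}}
 =\frac{1+t_i\,m^{G-v}_{u_i}(a+b_i)}{1-t_i\,m^{G-v}_{u_i}(a+b_i)} .
\]
Multiply over $i$ and take half the logarithm.
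\end{proof}

\begin{proposition}\label{prop:response}
If $0<x\le1/\sqrt2$ and $0<h\le x^3/6-\varepsilon x$, then for every
field $a$ and vertex $v$,
\[
 m_v(a+h)-m_v(a-h)\le3x .
\]
\end{proposition}
\begin{proof}
The hypotheses force $\varepsilon<1/12$, so
$t_i\le(1+\varepsilon)/d<1/\sqrt3$. Therefore
\begin{equation}\label{eq:derivative}
 0\le f_i'(s)=\frac{t_i}{1+(1-t_i^2)\sinh^2s}
   \le\frac{1+\varepsilon}{d}\cdot\frac1{1+2s^2/3}.
\end{equation}
Among intervals of length at most $2x$, the right side has its largest
integral over $[-x,x]$. There we have $(1+2s^2/3)^{-1}\le1-s^2/2$,
because $s^2\le1/2$. Thus $s_1-s_2\le2x$ implies
\begin{equation}\label{eq:edge}
 f_i(s_1)-f_i(s_2)\le\frac{2(1+\varepsilon)}d\Bigl(x-\frac{x^3}6\Bigr)
                  \le\frac{2(x-h)}d .
\end{equation}

We show by induction on the number of vertices, for all fields at once,
that $L_v(a+h)-L_v(a-h)$ is at most $2x$ if $\deg v\le d$, and at most
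$3x$ in any case.
Each neighbor $u_i$ of $v$ has degree at most $d$ in $G-v$.
By the induction hypothesis in the field $a+b_i$, together with
\eqref{eq:recursion} and \eqref{eq:edge},
\[
 L_v(a+h)-L_v(a-h)\le2h+\frac{\deg v}d\cdot2(x-h).
\]
This holds also for an isolated vertex, which starts the induction.
As $0<h<x$, the right side is at most $2x$ when $\deg v\le d$, and at
most $3x$ when $\deg v=d+1\le3d/2$.
The proposition follows because $\tanh$ is increasing and $1$-Lipschitz.
\end{proof}

\section{Monotone tilting}

The next lemma turns a response bound into a row bound.
It makes no use of the degree or of the size of the couplings.

\begin{lemma}\label{lem:tilt}
Let $h,y>0$, and suppose that $m_u(a+h)-m_u(a-h)\le y$ for all vertices
$u$ and all fields $a$. Then, for all $a$,
\[
 \|\Psi_a\|_\infty\le\frac y{2h}\,e^{nhy}.
\]
\end{lemma}
\begin{proof}
Fix $v$. Changing $a_v$ leaves the conditional laws given $\sigma_v$
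unchanged, and hence also row $v$ of $\Psi_a$, while it shifts $L_v(a)$
by the same amount as $a_v$. So we may assume $m_v(a)=0$. Put
\[
 X=\sum_{u\in V}(\sigma_u-m_u(a)),\qquad \Phi(s)=\E_ae^{sX}.
\]
By \eqref{eq:influence}, row $v$ has sum $R=\E_a[\sigma_vX]$.
Both $\sigma_v$ and $\sinh(hX)-hX$ are nondecreasing functions of the
spins, and the first has mean zero. So \eqref{eq:FKG} gives
\begin{equation}\label{eq:tilt}
 2hR\le2\,\E_a[\sigma_v\sinh(hX)]
     =\Phi(h)\,m_v(a+h)-\Phi(-h)\,m_v(a-h),
\end{equation}
where the equality holds because tilting $\mu_a$ by $e^{sX}$ gives
$\mu_{a+s}$.

Again by \eqref{eq:FKG}, each $m_u(a+s)$ is nondecreasing in $s$.
Hence $m_v(a-h)\le0\le m_v(a+h)$, and for $|s|\le h$,
\[
 |(\log\Phi)'(s)|=\Bigl|\sum_{u\in V}\bigl(m_u(a+s)-m_u(a)\bigr)\Bigr|
 \le ny .
\]
Since $\Phi(0)=1$, we have $\Phi(\pm h)\le e^{nhy}$.
The right side of \eqref{eq:tilt} is therefore at most
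$e^{nhy}(m_v(a+h)-m_v(a-h))\le ye^{nhy}$.
\end{proof}

\section{Scales and pinnings}

We now prove Theorem~\ref{thm:crossover}, first without pinning. Take
\[
 x=\bigl(n^{-1/2}+6\varepsilon\bigr)^{1/2},\qquad h=\frac1{6nx}.
\]
The claim is that $\|\Psi_a\|_\infty\le15nx^2$.
If $x^2>1/2$, this follows from $\|\Psi_a\|_\infty\le n$.
Otherwise Proposition~\ref{prop:response} applies, since
$x^2\ge n^{-1/2}$ gives $x^3/6-\varepsilon x=x/(6\sqrt n)\ge h$.
Lemma~\ref{lem:tilt} with $y=3x$ has $nhy=1/2$, and yields
\[
 \|\Psi_a\|_\infty\le9\sqrt e\,nx^2<15nx^2=15\sqrt n+90n\varepsilon .
\]

A pinning deletes the pinned vertices and changes the fields at their
neighbors by finite amounts. What remains is a model of the same kind on
$k$ vertices, so the bound holds with $k$ in place of $n$.
If $\varepsilon\le A/\sqrt n$, then $k\varepsilon\le A\sqrt k$.
This proves both theorems.\qed

\section{A remark on Glauber dynamics}

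In~\cite[Section~5]{Pei}, entropy localization turns the two theorems
into polynomial mixing of zero-field Glauber dynamics for
$\varepsilon=O(\sqrt{\log n/n})$. We do not repeat that deduction.
It needs one more influence estimate, the standard subcritical bound, and
it appeals to~\cite{DSS} a second time to allow unequal couplings there.
This appeal can be removed as well.

Let $t=\tanh\beta<1/d$. By \eqref{eq:influence}, the sum of row $v$ of
$\Psi_a$ is the derivative of $L_v(a+s)$ at $s=0$.
Differentiating \eqref{eq:recursion} and using $0\le f_i'\le t$ shows by
induction that this sum is at most $1/(1-dt)$ when $\deg v\le d$.
One more step gives the required bound
\[
 \|\Psi_a\|_\infty\le1+\frac{\Delta t}{1-dt}
   =\frac{1+t}{1-dt}\le\frac{\Delta}{d(1-dt)} .
\]

\end{document}
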